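\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{The exact threshold and the critical window for Langevin dynamics in tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Arous, Gheissari and Jagannath showed that Langevin dynamics and gradient descent, started at random, recover the spike of a Gaussian $k$-tensor in order one time when the signal-to-noise ratio satisfies $\lambda\ge N^{(k-2)/2+\delta}$. We find the exact condition. At every temperature, including zero, the recovery time is bounded in probability if and only if $\lambda/N^{(k-2)/2}$ stays bounded away from $0$. In particular, there is no critical constant. When this ratio has a finite limit, the recovery time converges in law to the explosion time of a one-dimensional Volterra equation with Gaussian input. For even $k$ and any positive temperature, we show that recovery holds from every initial point, and that below the threshold the worst-case expected recovery time is $\exp(\Theta(N\lambda^{-2/(k-2)}))$. Thus polynomial time recovery persists down to $\lambda\asymp(N/\log N)^{(k-2)/2}$.
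\end{abstract}
\maketitle

\section{Introduction}

A local search started at a random point of a high-dimensional landscape sees very little of a planted signal. How strong must the signal be for the search to find it? The standard test case is tensor principal component analysis \cite{MR14}. One observes $\sqrt N\lambda v^{\otimes k}+W$, where $v\in\R^N$ is an unknown unit vector and $W$ has i.i.d.\ standard Gaussian entries. Take $v=e_1$. Maximum likelihood estimation is then the problem of minimizing, over the sphere $\cS^N\subset\R^N$ of radius $\sqrt N$, a function of the form
\begin{equation}\label{eq:H}
H(x)=H_0(x)-N\lambda\,\phi(m(x)),\qquad m(x)=x_1/\sqrt N .
\end{equation}

We work in the generality of \cite{BGJ}. The noise $H_0$ is a centered Gaussian process with covariance $N\xi(x\cdot x'/N)$, where $\xi(t)=\sum_{p\ge1}a_p^2t^p$ is finite at some $t>1$. The exponent $k\ge1$ is real, and the signal is either \emph{even}, $\phi(u)=|u|^k$, or \emph{odd}, $\phi(u)=\sgn(u)|u|^k$. Tensor PCA is the case $\xi(t)=\phi(t)=t^k$ with $k\ge3$ an integer. Since $N\lambda\phi(m(x))=\theta_N\phi(x_1)$, the strength of the signal near the equator is
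\[
\theta_N=\lambda N^{-(k-2)/2}.
\]

Ben Arous, Gheissari and Jagannath \cite[Theorem 2.1]{BGJ} proved that for $k>2$, Langevin dynamics and gradient descent started uniformly on $\{x_1>0\}$ recover $e_1$ in order one time if $\theta_N=N^{\delta}$ for some $\delta>0$. Ben Arous, Gerbelot and Piccolo \cite{BGP1,BGP2} extended this to several spikes, with the same factor $N^\delta$ for the first spike. They asked in \cite{BGP1} whether it can be reduced to a power of $\log N$, as Wu and Zhou \cite{WZ} had done for power iteration. In the other direction, \cite{BGJ} proves that recovery is slow from a Gibbs initialization when $\theta_N=N^{-\delta}$. For the cubic model at high temperature, Khoury \cite{Kh} proves that it is slow from the uniform initialization when $\lambda=o(\sqrt{N/\log N})$.

Other algorithms reach the much smaller scale $\lambda\asymp N^{(k-2)/4}$. These include spectral methods \cite{HSS} and, by recent work of Das and Schramm \cite{DS} and Khoury \cite{Kh}, Langevin dynamics restarted from a time average of its trajectory. Our subject is the unmodified dynamics.

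We show that for order one time recovery no extra factor is needed, not even a large constant: every positive value of $\theta=\lim\theta_N$ suffices, and $\theta=0$ does not. This is not what the usual drift heuristic suggests. If $\theta$ is small, the signal is weaker than the restoring force at a typical initial point. However, the dynamics keeps resampling its correlation with the spike, and one large fluctuation is enough. At positive temperature the thermal noise does the resampling. For gradient descent in tensor PCA the rough landscape does it, because the flow forgets its past. We also identify the limiting law of the recovery time. For even signals we remove all conditions on the initial data and determine the cost of recovery below the threshold.

\section{Statements of main results}

Let $(\kappa,b)=(1,\beta)$ if $\beta\in(0,\infty)$, and $(\kappa,b)=(0,1)$ if $\beta=\infty$. Let $X_t$ be the process on $\cS^N$ with generator
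\[
L=\kappa\Delta-b\langle\nabla H,\nabla\cdot\rangle .
\]
This is Langevin dynamics for $\beta<\infty$ and gradient descent for $\beta=\infty$, normalized as in \cite{BGJ}. Given $H_0$, we write $Q_x$ and $E_x$ for its law and expectation when $X_0=x$. We write $\bP$ for the joint law of $H_0$ and of the dynamics started from the volume measure, and $\bP^+=\bP(\,\cdot\mid m(X_0)>0)$.

Put $\bar m=m$ for an odd signal and $\bar m=|m|$ for an even one. Fix $\eps\in(0,\frac12)$ and define the \emph{recovery time}
\[
\tau=\inf\{t\ge0:\bar m(X_t)\ge1-\eps\}.
\]
Throughout, $\xi,\beta,k$ are fixed and $\lambda=\lambda_N>0$. One hypothesis will recur:
\begin{equation}\label{eq:A}\tag{A}
\beta<\infty\ \text{ and $\xi$ is arbitrary,}\qquad\text{or}\qquad\beta=\infty\ \text{ and }\ \xi(t)=t^p\ \text{ for some }p\ge2 .
\end{equation}
Tensor PCA satisfies \eqref{eq:A} at every temperature.

\subsection{The threshold from the volume measure}

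\begin{theorem}\label{thm:main}
Let $k>2$ and $\beta\in(0,\infty]$.
\begin{enumerate}
\item For any $\xi$, if $\theta_N\to\infty$, then for all $0<T_0<T$,
\[
\lim_{N\to\infty}\bP^+\Big(\min_{t\in[T_0,T]}m(X_t)\ge1-\eps\Big)=1 .
\]
If $\theta_N\not\to\infty$, there is no $T$ for which $\bP^+(\tau\le T)\to1$.
\item Assume \eqref{eq:A}. If $\liminf\theta_N>0$, then for every $\eta>0$ there is $T_0$ such that for all $T>T_0$,
\[
\liminf_{N\to\infty}\bP^+\Big(\min_{t\in[T_0,T]}\bar m(X_t)\ge1-\eps\Big)\ge1-\eta .
\]
If $\liminf\theta_N=0$, then $\liminf_N\bP^+(\tau\le T)=0$ for every $T$.
\end{enumerate}
\end{theorem}

Some restriction on $\xi$ is needed in (2) when $\beta=\infty$; see Remark~\ref{rem:field}. By a diagonal argument, (2) implies that for any $T_N\to\infty$ there is $\lambda_N=o(N^{(k-2)/2})$ with $\bP^+(\tau\le T_N)\to1$. Our probabilities include the disorder, so the quenched form of (1) holds in probability, whereas \cite{BGJ} obtains almost sure convergence in its smaller range of $\lambda$.

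For $k<2$, \cite[Theorem 2.1]{BGJ} requires $\lambda$ to be a large constant. If one asks only that a macroscopic correlation be attained, there is no threshold at all.

\begin{proposition}\label{prop:sub}
Let $1\le k<2$, and let $\xi$ and $\beta\in(0,\infty]$ be arbitrary. There is $c>0$ such that for every fixed $\lambda>0$, with $\bP^+$-probability tending to $1$, $m(X_t)$ reaches $c\min(1,\lambda^{1/(2-k)})$ before time $1$ and before returning to $0$.
\end{proposition}

\subsection{The critical window}
Let $\nu=b^2\xi$. Consider the following equations for $R(t,s)$, $t\ge s\ge0$, a symmetric kernel $C$ with $C(t,t)=1$, and a function $\mu$:
\begin{align}
\partial_tR(t,s)&=-\mu(t)R(t,s)+\int_s^t\nu''(C(t,u))R(t,u)R(u,s)\,du,\qquad R(s,s)=1,\label{eq:R}\\
C(t,s)&=R(t,0)R(s,0)+2\kappa\int_0^{t\wedge s}R(t,u)R(s,u)\,du\notag\\
&\qquad+\int_0^t\!\!\int_0^sR(t,u)\,\nu'(C(u,v))\,R(s,v)\,dv\,du,\label{eq:C}\\
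\mu(t)&=\kappa+\int_0^t\big[\nu'(C(t,u))+C(t,u)\nu''(C(t,u))\big]R(t,u)\,du.\label{eq:mu}
\end{align}
These are the equations of Crisanti--Horner--Sommers and Cugliandolo--Kurchan \cite{CHS,CK} for the pure noise dynamics, with the equation for $C$ in integrated form; see \cite{BDG,DGM} for rigorous derivations. By Proposition~\ref{prop:cavity} below they have a unique continuous solution with $|C|\le1$.

Let $g$ be the continuous centered Gaussian process with covariance $C$. For $k>2$ and $\theta\ge0$, the Volterra equation
\begin{equation}\label{eq:Y}
Y_t=g_t+b\theta\int_0^tR(t,s)\,\phi'(Y_s)\,ds
\end{equation}
has a unique continuous solution on a maximal interval $[0,\zeta)$. If the explosion time $\zeta$ is finite, then $Y$ is unbounded on this interval.

\begin{theorem}\label{thm:window}
Let $k>2$, and let $\xi$ and $\beta\in(0,\infty]$ be arbitrary. If $\theta_N\to\theta\in[0,\infty)$, then under $\bP$ the pair $(X_0\cdot e_1,\tau)$ converges in law to $(g_0,\zeta)$ in $\R\times[0,\infty]$.
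\end{theorem}

\begin{theorem}\label{thm:explode}
Let $k>2$ and $\theta>0$.
\begin{enumerate}
\item For every $T$, $P(\zeta>T,\ g_0>0)>0$.
\item Under \eqref{eq:A}, $\zeta<\infty$ almost surely.
\item If $\beta<\infty$, there is $c>0$ such that $P\big(\zeta\le\exp(\theta^{-2/(k-2)}/c)\big)\to1$ as $\theta\to0$.
\end{enumerate}
\end{theorem}

In particular, in the window the sign of the initial correlation does not affect whether recovery occurs, even for gradient descent on a tensor of odd order.

\subsection{Recovery from arbitrary initial data, and refutation}
Let
\[
\Lambda_N=\theta_N^{-2/(k-2)}=N\lambda^{-2/(k-2)} .
\]

\begin{theorem}\label{thm:worst}
Let $k>2$ and $\beta<\infty$, and let $\xi$ be arbitrary. There are $c,\lambda_0>0$ such that the following hold whenever $\lambda_0\le\lambda_N\le N^{k/2}$.
\begin{enumerate}
\item If the signal is even, then almost surely, for all large $N$,
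\[
\sup_{x\in\cS^N}E_x\tau\le c^{-1}e^{\Lambda_N/c}.
\]
\item If $\Lambda_N\to\infty$, then $\sup_xE_x\tau\ge e^{c\Lambda_N}$ with probability tending to $1$.
\item If $\Lambda_N\to\infty$ and $\beta$ is below a constant $\beta_0(\xi)>0$, then $\bP(\tau\ge e^{c\Lambda_N})\to1$.
\end{enumerate}
\end{theorem}

So for even signals the worst-case expected recovery time is bounded if and only if $\lambda\gtrsim N^{(k-2)/2}$, and polynomial if and only if $\lambda\gtrsim(N/\log N)^{(k-2)/2}$. For comparison, the general criteria of \cite[Section 2.2]{BGJ} need $\lambda\ge N^{(k-1)/2+\delta}$ for a point about which only $m(x)\asymp N^{-1/2}$ is known.

The new part is (1); parts (2) and (3) show that it is sharp. Part (2) is the free energy well argument of \cite{BGJ} with the width of the well optimized. Part (3) extends Khoury's result for the cubic model \cite{Kh}, by the same contraction idea.

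\begin{remark}
It is conjectured in \cite{BGJ} that a bound like (3) holds at every temperature when $\theta_N=N^{-\delta}$. We do not prove this. From the volume measure at low temperature, our refutation results concern bounded times only. Also, for odd signals we obtain the upper bound $e^{O(\Lambda_N)}$ only in the iterated limit of Theorem~\ref{thm:explode}(3).
\end{remark}

\subsection{Ideas of proofs}
We write the dynamics as the radial projection of an equation with additive noise. The difference of two solutions then solves an ordinary differential equation, in which the noise landscape enters only through a bounded Lipschitz constant.

For Theorem~\ref{thm:worst}(1), we compare the dynamics with a copy that receives an extra push of size $\sqrt{\Lambda_N}$ towards $e_1$. An even signal is convex, so it drives the two copies apart wherever they are, and one of them must leave the equator. By Girsanov's theorem the push costs only $e^{O(\Lambda_N)}$.

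For the other results we compare the dynamics with the pure noise dynamics, whose rotational invariance was already the key input in \cite{BGJ}. Related comparisons are used in \cite{DS,Kh} to amplify a warm start, and the first half of Theorem~\ref{thm:main}(1) is close to those arguments. In the window, the two processes stay at distance $O(1)$ until the escape. Linear response is therefore exact in the limit, and it gives \eqref{eq:Y}.

We identify $C$ and $R$ by a rigorous version of the dynamical cavity method \cite{MPV}, which shows that both are positive. Explosion then follows from a zero-one argument, provided $g$ has nonnegative Cameron--Martin shifts that escape to infinity. For $\beta<\infty$ the Brownian motion supplies them. For $\beta=\infty$ we obtain them by showing that the flow can approach the threshold energy only by decorrelating from its past.

\section{Preliminaries: regularity and a representation with additive noise}

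We write $\lesssim$ for inequalities up to constants that do not depend on $N$. The symbols $O_P$ and $o_P$ refer to bounds in probability, uniformly on bounded time intervals.

\subsection{Regularity}
The one model-specific result that we quote is \cite[Theorem 3.3 and Remark 3.4]{BGJflows}. It gives $K_0(\xi)$ and $c>0$ such that the rotation invariant event
\[
\cE=\Big\{\sup_{\cS^N}|\nabla^jH_0|_{op}\le K_0N^{1-j/2}\ \text{ for }0\le j\le3\Big\}
\]
has probability $1-O(e^{-cN})$.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[\frac23,\frac32]$ and is supported in $[\frac12,2]$. For $z\in\R^N$ set
\[
\tilde H_0(z)=\chi(|z|/\sqrt N)\,H_0(\sqrt Nz/|z|),\qquad F(z)=-\kappa z-b\nabla\tilde H_0(z).
\]
By the chain rule there is $K_1(\xi)\ge K_0$ such that on $\cE$ we have $\|\nabla^2\tilde H_0\|\le K_1$ and $\|\nabla^3\tilde H_0\|\le K_1/\sqrt N$ everywhere, in operator norm. With $K=1+bK_1$, on $\cE$,
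\begin{equation}\label{eq:F}
|F(z)|\le K|z|,\qquad\|DF\|\le K,\qquad\|D^2F\|\le K/\sqrt N .
\end{equation}

\subsection{Additive noise}
Define
\[
y(z)=\frac{\sqrt Nz_1}{|z|},\qquad n(z)=\nabla y(z)=\frac{\sqrt N}{|z|}\Big(e_1-\frac{z_1z}{|z|^2}\Big),\qquad f=b\theta_N\phi' .
\]
Let $B$ be a standard Brownian motion in $\R^N$, and let $Z$ and $\hat Z$ solve
\begin{equation}\label{eq:Z}
dZ=\sqrt{2\kappa}\,dB+\big[F(Z)+f(Y^N)\,n(Z)\big]dt,\qquad d\hat Z=\sqrt{2\kappa}\,dB+F(\hat Z)\,dt,
\end{equation}
where $Y^N_t=y(Z_t)$ and $\hat Z_0=Z_0$. The initial point is either a point of $\cS^N$ or an independent standard Gaussian vector. The latter choice corresponds to $\bP$. We stop $Z$ when it leaves the shell $\{\frac23<|z|/\sqrt N<\frac32\}$.

In this shell all drift terms except $-\kappa z$ are orthogonal to $z$. In polar coordinates the generator of $Z$ is thus $\kappa\big(\partial_r^2+(\frac{N-1}r-r)\partial_r\big)+Nr^{-2}L$. This has two consequences. First, we may construct $X$ so that
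\begin{equation}\label{eq:time}
\sqrt NZ_t/|Z_t|=X_{A_t},\qquad A_t=\int_0^tN|Z_s|^{-2}ds,
\end{equation}
and then $m(X_{A_t})=Y^N_t/\sqrt N$. Second, $|Z|$ is the norm of an Ornstein--Uhlenbeck process if $\kappa=1$, and is constant if $\kappa=0$. Hence for each $a>0$ there is $c>0$ such that for all $T$,
\begin{equation}\label{eq:radial}
P\Big(\sup_{t\le T}\big||Z_t|/\sqrt N-1\big|\ge a\Big)\lesssim(1+T)e^{-cN}.
\end{equation}
Both facts also hold for $\hat Z$, and \eqref{eq:radial} is unaffected by adding a drift parallel to $n$.

We will work in the region
\[
\cD=\big\{z:\ \big||z|/\sqrt N-1\big|\le\tfrac1{100},\ \ |y(z)|\le\tfrac1{100}\sqrt N\big\}.
\]
The formulas for $y$ and $n$ give, for $z,z'\in\cD$ and $\delta=z'-z$,
\begin{equation}\label{eq:geom}
|n(z)-e_1|\le\tfrac1{10},\qquad|y(z')-y(z)-\delta\cdot e_1|\le\tfrac1{10}|\delta|,\qquad|n(z')-n(z)|\lesssim|\delta|/\sqrt N .
\end{equation}

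\subsection{Two comparison inequalities}
The first is a form of \cite[Lemma 5.1]{BGJ}.

\begin{lemma}\label{lem:power}
Let $k>2$ and $a,\gamma>0$. If a continuous function $d$ on $[s,s+h]$ satisfies $d_t\ge a+\gamma\int_s^t(d_u)_+^{k-1}du$, then $(k-2)\gamma a^{k-2}h<1$.
\end{lemma}
\begin{proof}
The right side $w_t$ is positive and satisfies $(w^{2-k})'\le-(k-2)\gamma$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $z,z':[0,S]\to\cD$ be continuous, with $z_0=z_0'$. Suppose that $\delta=z'-z$ satisfies $\dot\delta_t=q_t\,n(z_t')+w_t$, where $q_t\ge0$ and $|w_t|\le K'|\delta_t|$. Then
\[
y(z_t')-y(z_t)\ge\frac12\int_0^tq_s\,ds\qquad\text{for }t\le S\wedge\frac1{10K'} .
\]
\end{lemma}
\begin{proof}
Let $I_t=\int_0^tq$. By Gronwall's inequality, $|\delta_t|\le1.1e^{0.1}I_t\le1.25I_t$. Hence $\delta_t\cdot e_1\ge(0.9-0.125)I_t$. By \eqref{eq:geom}, the left side is at least $(0.9-0.25)I_t$.
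\end{proof}

For an even signal with $k>2$ we will also use
\begin{equation}\label{eq:convex}
\phi'(u+d)-\phi'(u)\ge k2^{2-k}d^{k-1}\qquad(u\in\R,\ d\ge0).
\end{equation}
This holds because the left side is smallest at $u=-d/2$.

\section{From weak to strong recovery}

Once the correlation is large enough, the signal beats the worst-case gradient of the noise. The next lemma is a variant of the results of \cite[Section 4]{BGJ}.

\begin{lemma}\label{lem:strong}
Let $k>2$ and assume $\cE$.
\begin{enumerate}
\item If $\lambda\to\infty$, then for fixed $a>0$ and $0<h<T$, uniformly over $x$ with $m(x)\ge a$,
\[
Q_x\big(m(X_t)\ge1-\eps\text{ for all }t\in[h,T]\big)\to1 .
\]
\item There are $\Gamma,\lambda_0>0$ such that if $\lambda_0\le\lambda\le N^{k/2}$ and $N$ is large, then $m_*:=(\Gamma/\lambda)^{1/(k-1)}\le\frac1{100}$, and $Q_x(\tau\le1)\ge\frac12$ whenever $m(x)\ge m_*$.
\end{enumerate}
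For an even signal the same holds with $-m$ in place of $m$.
\end{lemma}
\begin{proof}
We have $|\nabla m|^2=(1-m^2)/N$, and for $m>0$,
\[
Lm\ge bk\lambda m^{k-1}(1-m^2)-K .
\]
Suppose $Lm\ge v>0$ on $\{a/2\le m\le a'\}$, and start from $a\le m(x)\le a'$. By Dynkin's formula, the exit time of $m$ from $(a/2,a')$ has mean at most $1/v$. Until that time $e^{-Nvm(X_t)}$ is a supermartingale. So the exit is through $a/2$ with probability at most $e^{-Nva/2}$.

For (1), take $a'=1-\eps/2$ and $v\to\infty$. After reaching $a'$, the correlation can fall below $1-\eps$ only if its martingale part oscillates by $\eps/2$, since $Lm\ge0$ between these two levels. By Doob's inequality, this happens before time $T$ with probability $O(T/N)$.

For (2), take $a=m_*$ and $a'=1-\eps$. The function $u^{k-1}(1-u^2)$ is unimodal, so we can take $v=4$ by choosing first $\Gamma$ and then $\lambda_0$ large. The failure probability is at most $\frac14+e^{-2Nm_*}$. Finally $Nm_*\to\infty$, because $\lambda\le N^{k/2}$ and $k>2$.
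\end{proof}

\section{The pure noise dynamics seen from one direction}

From now on $Z_0$ is a standard Gaussian vector, unless stated otherwise. Let $\hat J(t,s)$ solve $\partial_t\hat J(t,s)=DF(\hat Z_t)\hat J(t,s)$ with $\hat J(s,s)=I$, and set $g_N(t)=\hat Z_t\cdot e_1$.

\begin{proposition}\label{prop:cavity}
The system \eqref{eq:R}--\eqref{eq:mu} has a unique continuous solution with $|C|\le1$. Locally uniformly in time, $\hat Z_t\cdot\hat Z_s/N\to C(t,s)$ and $\hat J_{11}\to R$ in probability, and $g_N\to g$ in law. Moreover $|\mu|\le K$, and for $t\ge s$,
\begin{equation}\label{eq:pos}
R(t,s)\ge e^{-K(t-s)},\qquad C(t,s)>0,\qquad2-2C(t,s)\le\big(K(t-s)+\sqrt{2\kappa(t-s)}\big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
C_N(t,s)=\frac{\hat Z_t\cdot\hat Z_s}N,\qquad R_N=\frac1N\tr\hat J,\qquad\mu_N(t)=-\frac1N\tr DF(\hat Z_t).
\]

\emph{Step 1: isotropy.} By \eqref{eq:F}, $\E[\mathbf 1_\cE|\hat Z_t-\hat Z_s|^4]\lesssim N^2|t-s|^2$ on bounded intervals. Kolmogorov's criterion gives a modulus of continuity for $\hat Z/\sqrt N$ that is uniform in $N$. So $C_N$, $\mu_N$ and $DF(\hat Z)_{11}$ are tight. On $\cE$, the functions $R_N$ and $\hat J_{11}$ are Lipschitz on compact sets, uniformly in $N$.

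The joint law of $(H_0,Z_0,B)$ is rotation invariant, and $(C_N,R_N,\mu_N)$ is unchanged by rotations. We may therefore replace $e_1$ by an independent uniform unit vector $e$ when computing the joint law of these quantities with $g_N$, $\hat J_{11}$ and $DF(\hat Z)_{11}$. This has three consequences.
\begin{itemize}
\item $\E[\mathbf 1_\cE|g_N(t)-g_N(s)|^4]\lesssim|t-s|^2$, so $g_N$ is tight.
\item For any matrix $M$, $e^TMe$ has mean $N^{-1}\tr M$ and variance $O(\|M\|^2/N)$. So $\hat J_{11}=R_N+o_P(1)$ and $DF(\hat Z)_{11}=-\mu_N+o_P(1)$.
\item Let $(C,R,\mu,g)$ be any subsequential limit in law of $(C_N,R_N,\mu_N,g_N)$. Conditionally on $(C,R,\mu)$, the process $g$ is centered Gaussian with covariance $C$. To see this, write $e$ as a normalized Gaussian vector.
\end{itemize}
By \eqref{eq:radial}, $C(t,t)=1$. By \eqref{eq:F}, $|\mu|\le K$ and the last bound in \eqref{eq:pos} holds.

\emph{Step 2: the cavity system.} Let $\Pi$ be the orthogonal projection onto $e_1^\perp$, and let
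\[
d\bar Z=\sqrt{2\kappa}\,\Pi\,dB+\Pi F(\bar Z)\,dt,\qquad\bar Z_0=\Pi Z_0 .
\]
Let $\bar J$ be the propagator of $\Pi DF(\bar Z_t)\Pi$ on $e_1^\perp$. Both $\bar Z$ and $\bar J$ are measurable with respect to the $\sigma$-field $\bar\cF$ generated by $\Pi Z_0$, $\Pi B$ and the restriction of $\tilde H_0$ to $e_1^\perp$.

For $w\in e_1^\perp$ let $G(w)=F(w)\cdot e_1=-b\,\partial_1\tilde H_0(w)$. The covariance of $\tilde H_0(z)$ and $\tilde H_0(w)$ is even in $z_1$. Hence $G$, $Z_0\cdot e_1$, $B\cdot e_1$ and $\bar\cF$ are independent. The variance of $G(w)$ is bounded uniformly in $w$ and $N$. For $w,w'\in e_1^\perp$ in the shell, at angle $\arccos\omega$, differentiating the covariance gives
\begin{equation}\label{eq:Gcov}
\E\,G(w)G(w')=\frac{N\nu'(\omega)}{|w||w'|},\qquad\E\,\nabla G(w)\nabla G(w')^T=\frac{N\nu''(\omega)}{|w|^2|w'|^2}\,\Pi+M_{w,w'},
\end{equation}
where $M_{w,w'}$ has rank at most $2$ and norm $O(1/N)$.

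The difference $\delta=\hat Z-\bar Z$ satisfies
\begin{equation}\label{eq:delta}
\delta_t=U^N_te_1+\int_0^t\big(F(\hat Z_s)-F(\bar Z_s)\big)ds,\qquad U^N_t=\big(Z_0+\sqrt{2\kappa}B_t\big)\cdot e_1+\int_0^tG(\bar Z_s)\,ds .
\end{equation}
Since $\E\,G(\bar Z_s)^2\lesssim1$, the process $U^N$ is tight. By Gronwall's inequality, $|\delta|=O_P(1)$. Then \eqref{eq:F} gives $\|DF(\hat Z)-DF(\bar Z)\|=O_P(N^{-1/2})$.

It follows that $DF(\hat Z)-\Pi DF(\bar Z)\Pi$ is the sum of a matrix of norm $o_P(1)$ and a matrix of rank at most $2$ and norm $O_P(1)$. By Duhamel's formula, $N^{-1}\tr\bar J=R_N+o_P(1)$. Thus $(C_N,R_N,\mu_N)$ is within $o_P(1)$ of its analogue for the cavity system, which is $\bar\cF$-measurable.

\emph{Step 3: the equation for $C$.} Pass to a further subsequence along which $U^N\to U$ in law, jointly with the other variables. Given $\bar\cF$, the process $U^N$ is centered Gaussian. By \eqref{eq:Gcov} and Step 2, $U$ is therefore centered Gaussian given $(C,R,\mu)$, with covariance
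\[
1+2\kappa(t\wedge s)+\int_0^t\!\!\int_0^s\nu'(C(u,v))\,dv\,du .
\]
In \eqref{eq:delta} we have $F(\hat Z)-F(\bar Z)=DF(\hat Z)\delta+O_P(N^{-1/2})$. Variation of constants gives
\[
g_N(t)=\delta_t\cdot e_1=U^N_t-\int_0^t\partial_s\hat J_{11}(t,s)\,U^N_s\,ds+o_P(1).
\]
Since $\hat J_{11}$ converges uniformly to $R$ and has bounded derivatives, we can pass to the limit. After an integration by parts,
\[
g_t=R(t,0)U_0+\int_0^tR(t,s)\,dU_s .
\]
The conditional covariance of the right side is the right side of \eqref{eq:C}. That of the left side is $C$, by Step 1. This proves \eqref{eq:C}.

\emph{Step 4: the equation for $R$.} Let $J$ be the propagator of $DF(\bar Z_t)$ on $\R^N$. Then $\|J-\hat J\|=o_P(1)$. The matrix $DF(\bar Z_t)$ is symmetric, and its off-diagonal block is $a_t=\nabla G(\bar Z_t)\in e_1^\perp$. Solving the equation for $\Pi Je_1$ and substituting into the equation for $J_{11}$ gives
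\[
\partial_tJ_{11}(t,s)=DF(\bar Z_t)_{11}\,J_{11}(t,s)+\int_s^ta_t^T\bar J(t,u)a_u\,J_{11}(u,s)\,du .
\]
Work on the $\bar\cF$-measurable event, of probability $1-o(1)$, that $\bar Z$ stays in the shell and $\|\Pi DF(\bar Z)\Pi\|\le K$. Given $\bar\cF$, the vectors $a_t$ are jointly Gaussian with the covariance in \eqref{eq:Gcov}. So $a_t^T\bar J(t,u)a_u$ has conditional mean $\nu''(C_N(t,u))R_N(t,u)+o_P(1)$ and conditional variance $O(1/N)$. It thus differs from $\nu''(C_N)R_N$ by a term that tends to $0$ in $L^2(dt\,du)$, in probability. Integrating in $t$ and passing to the limit proves \eqref{eq:R}.

\emph{Step 5: uniqueness and positivity.} Differentiate \eqref{eq:C} along the diagonal, where $C(t,t)=1$, and insert \eqref{eq:R}. This gives
\[
0=\kappa+\int_0^t\nu'(C(t,u))R(t,u)\,du-\mu(t)+\int_0^t\nu''(C(t,u))R(t,u)C(u,t)\,du,
\]
which is \eqref{eq:mu}.

Given two solutions, let $D(t)$ be the largest difference between their functions $C$ or $R$ at times up to $t$. On a bounded interval, \eqref{eq:mu} bounds the difference of the functions $\mu$ by a multiple of $D(t)$. Then \eqref{eq:R}, followed by \eqref{eq:C}, gives $D(t)\lesssim\int_0^tD$. So $D=0$. Hence the limit $(C,R,\mu)$ is deterministic and does not depend on the subsequence.

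Finally, $C$ and $R$ are positive at small times. If they are nonnegative up to time $t_*$, then \eqref{eq:R} gives $R(t,s)\ge e^{-K(t-s)}$, and \eqref{eq:C} gives $C(t,s)\ge e^{-K(t+s)}$, up to that time. By continuity, positivity never fails.
\end{proof}

\section{Recovery by short time comparison}

\subsection{Proof of the first assertion of Theorem~\ref{thm:main}(1), and of Proposition~\ref{prop:sub}}\label{sec:large}
In both cases $\theta_N\to\infty$. Let $t_0=1/(10K)$, and condition on $Z_0\cdot e_1>0$. By Proposition~\ref{prop:cavity} and \eqref{eq:radial}, there are $a,M>0$ and $h\le t_0/2$ such that the following hold with probability as close to $1$ as we like, for large $N$:
\begin{itemize}
\item $\cE$ holds, and $Z$ and $\hat Z$ satisfy the radial constraint in $\cD$ on $[0,t_0]$;
\item $y(\hat Z)\ge a$ on $[0,h]$, and $|y(\hat Z)|\le M$ on $[0,t_0]$.
\end{itemize}
Let $\sigma$ be the first time that $Y^N$ hits $0$ or $\sqrt N/100$. Lemma~\ref{lem:short}, applied to $\hat Z$ and $Z$, gives
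\begin{equation}\label{eq:lower}
Y^N_t\ge y(\hat Z_t)+I_t,\qquad I_t=\frac{bk\theta_N}2\int_0^t(Y^N_s)^{k-1}ds,\qquad t\le\sigma\wedge t_0 .
\end{equation}
In particular $Y^N\ge a$ up to time $\sigma\wedge h$.

If $k>2$, Lemma~\ref{lem:power} gives $\sigma=O(1/\theta_N)$. So $m$ reaches $1/100$ in time $o(1)$. Lemma~\ref{lem:strong}(1) and the strong Markov property finish the proof.

Let $k<2$. If $\sigma>h$, then $I_h\ge2M$ for large $N$. So on $[h,\sigma\wedge t_0]$ we have $Y^N\ge I/2>0$ and $\dot I\ge bk2^{-k}\theta_NI^{k-1}$. Hence either $Y^N$ reaches $\sqrt N/100$ by time $t_0$, or
\[
2Y^N_{t_0}\ge I_{t_0}\ge\big((2-k)bk2^{-k-1}t_0\theta_N\big)^{1/(2-k)} .
\]
Since $\theta_N^{1/(2-k)}=\lambda^{1/(2-k)}\sqrt N$, this proves Proposition~\ref{prop:sub}. \qed

\subsection{Proof of Theorem~\ref{thm:worst}(1)}
Assume $\cE$, which almost surely holds for all large $N$. Let $m_*$ be as in Lemma~\ref{lem:strong}(2), and let
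\[
\cD_*=\{z\in\cD:|y(z)|\le m_*\sqrt N\}.
\]
Fix $x\in\cS^N$ with $|m(x)|<m_*$, and start $Z$ at $x$. Let $Z'$ solve the same equation, with the same initial point and Brownian motion, but with an additional drift $\ell\,n(Z')$. The number $\ell>0$ will be chosen below. Stop each process when it reaches $\partial\cD_*$, and let $\sigma$ be the first of these two times.

Put $\delta=Z'-Z$ and $d=y(Z')-y(Z)$. Before $\sigma$ we have $\dot\delta=q\,n(Z')+w$, where
\[
q=\ell+f(y(Z'))-f(y(Z)),\qquad w=F(Z')-F(Z)+f(y(Z))\big(n(Z')-n(Z)\big).
\]
On $\cD_*$ we have $|f(y)|\le bk\Gamma\sqrt N$. So by \eqref{eq:F} and \eqref{eq:geom}, $|w|\le K'|\delta|$ for some $K'\ge1$ that does not depend on $N$, $\lambda$, $\ell$ or $x$. Let $t_0=1/(10K')$.

As long as $q\ge0$, Lemma~\ref{lem:short} gives $d\ge0$, and then $q\ge\ell$ because $f$ is increasing. By continuity, $q\ge\ell$ on all of $[0,\sigma\wedge t_0]$. On this interval, Lemma~\ref{lem:short} and \eqref{eq:convex} give
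\[
d_t\ge\frac{\ell t}2+bk2^{1-k}\theta_N\int_0^td_s^{k-1}\,ds .
\]
Take $\ell=c_1^{-1}\theta_N^{-1/(k-2)}$, so that $\ell^2=\Lambda_N/c_1^2$. If the constant $c_1$ is small, Lemma~\ref{lem:power} on $[t_0/2,t_0]$, with $a=\ell t_0/4$, shows that $\sigma\le t_0$ surely.

Let $P$ and $P'$ be the probabilities that $Z$ and $Z'$ are stopped on $\{|y|=m_*\sqrt N\}$ by time $t_0$. By \eqref{eq:radial}, $P+P'\ge\frac12$ for large $N$. By Girsanov's theorem, the law of $Z'$ on $[0,t_0]$ has a density with respect to that of $Z$ whose second moment is at most $e^{\ell^2t_0}$. So $P'\le(Pe^{\ell^2t_0})^{1/2}$, and therefore $P\ge\frac1{16}e^{-\ell^2t_0}$.

Together with \eqref{eq:time} and Lemma~\ref{lem:strong}(2), this yields
\[
\inf_{x\in\cS^N}Q_x(\tau\le2)\ge\tfrac1{32}e^{-\ell^2t_0}.
\]
By the Markov property, $\sup_xE_x\tau\le64e^{\ell^2t_0}$. \qed

\section{Recovery in the critical window}

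In this section $k>2$.

\subsection{Convergence of the recovery time}
We first show that a large fluctuation of the correlation is never reversed. Let $v_t=(Z_t-\hat Z_t)\cdot e_1$.

\begin{lemma}\label{lem:noreturn}
Let $\theta_N\to\theta\in(0,\infty)$, and fix $T,M>0$. There are $a_0,c_0>0$ such that the following holds on $\cE$ for large $N$. Suppose that $S\le T$, and that $Z\in\cD$ and $|g_N|\le M$ on $[0,S]$. If $|v_s|\ge a_0$ for some $s\le S$, then $S-s\le|v_s|^{2-k}/c_0$. If moreover the signal is odd, then $v\ge a_0$ on $[s,S]$.
\end{lemma}
\begin{proof}
Let $I_t=\int_0^t|f(Y^N_u)|\,du$. By Gronwall's inequality $|Z_t-\hat Z_t|\lesssim I_t$. So
\[
\dot v=\big(n(Z)\cdot e_1\big)f(Y^N)+O(I_t),\qquad n(Z)\cdot e_1\in[0.9,1.1].
\]
Put $\varsigma=1$ for an odd signal, and $\varsigma=\sgn v$ for an even one. Recall that $Y^N=\sqrt N(g_N+v)/|Z|$. If the signal is odd or $|v|>M$, then $\varsigma f(Y^N)=|f(Y^N)|$. Otherwise $|Y^N|\le3M$. In all cases,
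\begin{equation}\label{eq:vdot}
\varsigma\dot v\ge0.9|f(Y^N)|-O(1+I_t).
\end{equation}
Integrating gives $I_t\lesssim1+|v_t|+\int_0^tI$. Hence $I_t\lesssim1+V_t$, where $V_t=\max_{u\le t}|v_u|$.

Since $k-1>1$, we can now choose $a_0$ large and $c>0$ so that \eqref{eq:vdot} gives $\varsigma\dot v\ge c|v|^{k-1}$ at every time when $|v|=V\ge a_0$. In the odd case this prevents $v$ from first reaching $\{\pm a_0\}$ at $-a_0$. In both cases, once $|v|$ reaches $a_0$ it keeps increasing, remains equal to $V$, and satisfies $\frac d{dt}|v|\ge c|v|^{k-1}$. Lemma~\ref{lem:power} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
By Proposition~\ref{prop:cavity}, for each $N$ we can realize $g$ on an extension of the probability space so that $g_N-g=o_P(1)$. Fix $a$ and $T$.

Until $|Y^N|$ exceeds $a+1$, the force $f(Y^N)$ is bounded. So on $\cE$ the difference $\delta=Z-\hat Z$ is bounded up to time $T$. Also $n(Z)=e_1+o_P(1)$. By \eqref{eq:F},
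\[
\dot\delta=DF(\hat Z)\delta+f(Y^N)e_1+o_P(1).
\]
Solving this equation and using $\hat J_{11}\to R$, we find that up to the same time,
\[
Y^N_t=g_t+b\theta\int_0^tR(t,s)\phi'(Y^N_s)\,ds+o_P(1).
\]
Let $\zeta_a$ be the first time that $|Y|\ge a$, so that $\zeta_a\uparrow\zeta$. Since $\phi'$ is locally Lipschitz, Gronwall's inequality gives
\begin{equation}\label{eq:conv}
\sup_{t\le\zeta_a\wedge T}|Y^N_t-Y_t|\to0\quad\text{in probability}.
\end{equation}

Let $\rho_N$ be the exit time of $Z$ from $\cD$. By \eqref{eq:conv} and \eqref{eq:radial}, $\rho_N\ge\zeta_a\wedge T$ with probability $1-o(1)$. If $\theta=0$, then $\zeta=\infty$ and there is nothing more to prove.

Let $\theta>0$, and consider the event that $\zeta<T-1$ and $\sup_{[0,T]}|g|\le M-1$. Take $a$ large in terms of $M$ and $T$. Outside an event of probability $o(1)$, \eqref{eq:conv} gives $|v_{\zeta_a}|\ge a/2$. Lemma~\ref{lem:noreturn}, with $S=\rho_N\wedge T$, then gives
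\[
\rho_N\le\zeta+(a/2)^{2-k}/c_0 .
\]
By \eqref{eq:radial} the exit is through $|m|=1/100$, and by the lemma it is through $m=1/100$ if the signal is odd.

Since $a$, $M$ and $T$ are arbitrary, $\rho_N-\zeta\to0$ in probability on $\{\zeta<\infty\}$, and $\rho_N\to\infty$ in probability on $\{\zeta=\infty\}$. By \eqref{eq:time} and \eqref{eq:radial}, $A_t-t=o_P(1)$. By Lemma~\ref{lem:strong}(1), the time from $\bar m=1/100$ to $\bar m=1-\eps$ is $o_P(1)$. So $\tau$ has the same limit as $\rho_N$.
\end{proof}

\subsection{Gradient descent forgets its past}
For $\beta=\infty$ we need a weak form of the loss of memory predicted in \cite{CK}. The proof compares the energy of the flow with $\int_0^1\sqrt{\nu''}$ from both sides. This is the algorithmic threshold of Subag \cite{Subag} and Huang--Sellke \cite{HS}. Sellke \cite{Sellke} proved that low temperature Langevin dynamics approaches it in pure models. We argue directly from \eqref{eq:R}--\eqref{eq:mu}.

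\begin{lemma}\label{lem:forget}
Let $\beta=\infty$ and $\xi(t)=t^p$ with $p\ge2$. There are $t_j\to\infty$ such that $C(t_j,s)\to0$ for every $s$.
\end{lemma}
\begin{proof}
Set
\[
\mathsf e(t)=\int_0^t\nu'(C(t,u))R(t,u)\,du,\qquad\mathsf e_*=\int_0^1\sqrt{\nu''(u)}\,du=\frac2p\sqrt{\nu''(1)} .
\]
Since $u\nu''(u)=(p-1)\nu'(u)$, equation \eqref{eq:mu} reads $\mu=p\,\mathsf e$.

\emph{Step 1: $\limsup\mathsf e\ge\mathsf e_*$.} As $\hat Z$ is a gradient flow, on $\cE$ we have $\int_0^\infty|\frac d{dt}\hat Z_t|^2dt\le2K_0N$. So for any disjoint intervals $[s_i,s_i+h]$,
\[
\sum_i\big(2-2C(s_i+h,s_i)\big)\le2K_0h .
\]
Hence $C(s+h,s)\to1$ as $s\to\infty$, for each fixed $h$.

Let $r(h)=\liminf_{s\to\infty}R(s+h,s)$ and $\varrho=\int_0^\infty r>0$. Fatou's lemma and $\mu\le K$ show that $\varrho<\infty$. Take any $\bar\mu>\limsup\mu$. Since $R$ and $C$ are positive, \eqref{eq:R} gives, for large $s$,
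\[
R(t,s)\ge e^{-\bar\mu(t-s)}+\int_s^te^{-\bar\mu(t-u)}\int_s^u\nu''(C(u,u'))R(u,u')R(u',s)\,du'\,du .
\]
By Fatou's lemma, $r\ge e^{-\bar\mu\,\cdot}+\nu''(1)\,e^{-\bar\mu\,\cdot}*r*r$. Integrating, $\bar\mu\varrho\ge1+\nu''(1)\varrho^2$. So $\bar\mu\ge2\sqrt{\nu''(1)}=p\,\mathsf e_*$.

\emph{Step 2: an upper bound on $\mathsf e$.} Let $C_{-1}=0$, and for $d\ge-1$ define
\[
C_{d+1}(t,s)=R(t,0)R(s,0)+\int_0^t\!\!\int_0^sR(t,u)\,\nu'(C_d(u,v))\,R(s,v)\,dv\,du .
\]
This is the Picard iteration for \eqref{eq:C}, so $C_d\uparrow C$ locally uniformly. By induction and the Schur product theorem, the kernels $C_d-C_{d-1}$ and $\mathsf N_d=\nu'(C_d)-\nu'(C_{d-1})$ are positive semidefinite for $d\ge0$. Also $\sum_{d\ge0}\mathsf N_d=\nu'(C)$.

Fix $t$, and let $q_d=q_d(t)=C_d(t,t)$, which increases from $q_{-1}=0$ to $1$. We have
\[
\mathsf N_d(t,t)=\nu'(q_d)-\nu'(q_{d-1}),\qquad\int_0^t\!\!\int_0^tR(t,u)\mathsf N_d(u,v)R(t,v)\,dv\,du=q_{d+1}-q_d .
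\]
The Cauchy--Schwarz inequality for the kernel $\mathsf N_d$ therefore gives
\[
\mathsf e(t)=\sum_{d\ge0}\int_0^t\mathsf N_d(t,u)R(t,u)\,du\le\sum_{d\ge0}\sqrt{\big(\nu'(q_d)-\nu'(q_{d-1})\big)(q_{d+1}-q_d)} .
\]
Let $l_d=\int_{q_{d-1}}^{q_d}\sqrt{\nu''}$, so that $\sum_{d\ge0}l_d=\mathsf e_*$. Since $\nu''$ is nondecreasing,
\[
\nu'(q_d)-\nu'(q_{d-1})\le\sqrt{\nu''(q_d)}\,l_d,\qquad\sqrt{\nu''(q_d)}\,(q_{d+1}-q_d)\le l_{d+1}.
\]
Therefore
\begin{equation}\label{eq:deficit}
\mathsf e(t)\le\sum_{d\ge0}\sqrt{l_dl_{d+1}}=\mathsf e_*-\frac{l_0}2-\frac12\sum_{d\ge0}\big(\sqrt{l_{d+1}}-\sqrt{l_d}\big)^2 .
\end{equation}

\emph{Step 3: conclusion.} By the first two steps there are $t_j\to\infty$ with $\mathsf e(t_j)\to\mathsf e_*$. By \eqref{eq:deficit}, each $l_d$ tends to $0$ along this sequence. So $q_d(t_j)\to0$ for every $d$. As $C_d$ and $C-C_d$ are positive semidefinite,
\[
0<C(t_j,s)\le\sqrt{q_d(t_j)}+\sqrt{1-q_d(s)} .
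\]
Let $j\to\infty$ and then $d\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explode}}
(1) Choose $a>0$ so small that $bk\theta(2a)^{k-1}\sup_{t\le T}\int_0^tR(t,s)\,ds<a$. If $\sup_{[0,T]}|g|\le a$, then $|Y|<2a$ on $[0,T]$, so $\zeta>T$. A centered Gaussian measure on $C[0,T]$ charges every ball around $0$. By symmetry, half of this mass has $g_0>0$.

\smallskip
(2) We claim that there are $c\in(0,1]$, times $t_j$, and functions $h_j$ in the unit ball of the Cameron--Martin space of $g$, such that
\begin{equation}\label{eq:shifts}
h_j\ge0,\qquad h_j\to0\text{ pointwise},\qquad h_j\ge c\text{ on }[t_j,t_j+c].
\end{equation}
If $\beta<\infty$, take $h_j(t)=\int_j^{j+1}R(t,s)\mathbf 1_{s\le t}\,ds$ and $t_j=j+1$. By \eqref{eq:C} and Cauchy--Schwarz, $C-h_j\otimes h_j$ is positive semidefinite, which means that $h_j$ is in the unit ball. If $\beta=\infty$, take $h_j=C(\cdot,t_j)$ with $t_j$ from Lemma~\ref{lem:forget}. In both cases \eqref{eq:shifts} follows with the help of \eqref{eq:pos}.

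Let $\mathcal N$ be the set of continuous inputs for which \eqref{eq:Y} has a global solution. Fix $\ell>0$. We first show that
\begin{equation}\label{eq:zeroone}
P\big(g\in\mathcal N,\ g+\ell h_j\in\mathcal N\big)\to P(g\in\mathcal N)\qquad\text{as }j\to\infty .
\end{equation}
Approximate $\mathbf 1_{\mathcal N}$ in $L^2$ by a bounded continuous function $\Phi$ of finitely many values of the path. Then $\Phi(g+\ell h_j)\to\Phi(g)$. By the Cameron--Martin formula and Cauchy--Schwarz,
\[
\E\,|\mathbf 1_{\mathcal N}-\Phi|(g+\ell h_j)\le e^{\ell^2/2}\|\mathbf 1_{\mathcal N}-\Phi\|_{2}\qquad\text{for all }j .
\]
This proves \eqref{eq:zeroone}. It remains to show that the left side of \eqref{eq:zeroone} is small, uniformly in $j$, when $\ell$ is large.

Suppose the signal is even, and that $Y$ and $Y'$ are global solutions with inputs $g$ and $g+\ell h_j$. Then $d=Y'-Y$ solves
\[
d_t=\ell h_j(t)+b\theta\int_0^tR(t,s)\,w_s\,d_s\,ds,
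\]
where $w\ge0$ is a locally bounded difference quotient of $\phi'$. Iterating this linear equation shows that $d\ge0$. By \eqref{eq:convex} and \eqref{eq:pos}, on $[t_j,t_j+c]$,
\[
d_t\ge\ell c+b\theta k2^{2-k}e^{-K}\int_{t_j}^td_s^{k-1}\,ds .
\]
For large $\ell$ this contradicts Lemma~\ref{lem:power}. So the event in \eqref{eq:zeroone} is empty.

Suppose the signal is odd. Then $\phi'\ge0$. So if $Y$ is a global solution with input $\tilde g$, then on any interval $[u,u+h]$ with $h\le1$,
\begin{equation}\label{eq:odd}
Y_t\ge\min_{[u,u+h]}\tilde g+b\theta ke^{-K}\int_u^t(Y_s)_+^{k-1}\,ds .
\end{equation}
By Lemma~\ref{lem:power}, there is a constant $a$ such that $\min_{[t_j,t_j+c]}\tilde g\le a$ for all $j$ and all $\tilde g\in\mathcal N$. Thus $g+\ell h_j\in\mathcal N$ forces $\min_{[t_j,t_j+c]}g\le a-\ell c$. By \eqref{eq:pos} and Dudley's bound, $\E\sup_{[u,u+1]}|g|$ is bounded uniformly in $u$. So this event has probability $O(1/\ell)$, uniformly in $j$.

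In both cases $P(g\in\mathcal N)=0$.

\smallskip
(3) For an even signal, this follows from Theorems~\ref{thm:window} and \ref{thm:worst}(1) and Markov's inequality.

Let the signal be odd. By \eqref{eq:C} and \eqref{eq:pos}, $\E(g_i-g_j)^2\ge2e^{-2K}$ for distinct integers $i,j\ge0$. By Sudakov's and Borell's inequalities there is $c_1>0$ such that $\max_{j\le T}g_j\ge2c_1\sqrt{\log T}$ with probability tending to $1$ as $T\to\infty$. By \eqref{eq:pos}, Dudley's bound and Borell's inequality, we can fix $h\in(0,1]$ so small that
\[
\max_{j\le T}\ \sup_{u\in[0,h]}|g_{j+u}-g_j|\le c_1\sqrt{\log T}
\]
with probability tending to $1$. Then $g\ge c_1\sqrt{\log T}$ on some interval $[j,j+h]\subset[0,T+1]$. By \eqref{eq:odd} and Lemma~\ref{lem:power}, $\zeta\le T+1$ as soon as $\theta(\log T)^{(k-2)/2}$ exceeds a constant. \qed

\begin{remark}\label{rem:field}
Let $\beta=\infty$ and $\xi(t)=t$, and put $r_t=\int_0^tR(t,s)\,ds$. By \eqref{eq:C}, $R(t,0)^2+r_t^2=1$, and $g_t=R(t,0)g_0+r_tg'$ for an independent standard Gaussian $g'$. So the proof of (1) works with $T=\infty$. Hence $P(\zeta=\infty,\ g_0>0)>0$ for every finite $\theta$, and Theorem~\ref{thm:main}(2) fails for this $\xi$.
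\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
The first assertion of (1) was proved in Section~\ref{sec:large}. If $\theta_N\not\to\infty$, pass to a subsequence with a finite limit $\theta$. Along it, Theorems~\ref{thm:window} and \ref{thm:explode}(1) give $\liminf\bP^+(\tau>T)>0$ for every $T$. If $\theta=0$, then $\zeta=\infty$, so $\bP^+(\tau>T)\to1$. This proves both negative assertions.

Finally, assume \eqref{eq:A} and $\liminf\theta_N>0$. Every subsequence has a further subsequence along which $\theta_N\to\theta\in(0,\infty]$. Along it, $\tau$ converges in law under $\bP^+$ to a finite limit. This follows from part (1) if $\theta=\infty$, and from Theorems~\ref{thm:window} and \ref{thm:explode}(2) otherwise. Hence $\lim_{T_0\to\infty}\limsup_N\bP^+(\tau>T_0-1)=0$. Now apply Lemma~\ref{lem:strong}(1) at time $\tau$, with $a=\frac12$ and $h=1$. \qed

\section{Free energy wells and lower bounds on the recovery time}

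In this section $\beta<\infty$. It remains to prove parts (2) and (3) of Theorem~\ref{thm:worst}.

\begin{lemma}\label{lem:well}
Let $1\le r\le\sqrt N$, and let $W\in C^2(\R)$ satisfy $|W|\le r^2/100$ and $|W'|\le r$. Let $X'$ be the Langevin dynamics with invariant measure $\pi'\propto e^{-\beta H_0(x)+W(x_1)}dx$. Suppose either that $X'_0\sim\pi'$, or that $W=0$ and $X_0'$ is uniform. Then for all $T$,
\[
P\Big(\cE\cap\Big\{\sup_{t\le T}|X'_t\cdot e_1|\ge r\Big\}\Big)\lesssim(1+T)e^{-r^2/25}.
\]
\end{lemma}
\begin{proof}
Let $\psi(x)=\psi_0(x_1/r)$, where $\psi_0:\R\to[0,1]$ is smooth, vanishes on $[-\frac12,\frac12]$, and equals $1$ outside $(-1,1)$. If $L'$ is the generator of $X'$, then
\[
\psi+|L'\psi|\lesssim\Psi:=\big(1+|\nabla H_0(x)\cdot e_1|\big)\mathbf 1_{\{|x_1|\ge r/2\}} .
\]
By Dynkin's formula, the probability in question is at most a constant times $(1+T)\sup_t\E[\mathbf 1_\cE\Psi(X'_t)]$.

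Suppose that a pair $(x,H_0)$ has a rotation invariant law. Then $\E[\mathbf 1_\cE|\nabla H_0(x)\cdot e_1|^2]\le K_0^2$. Also $x$ is uniform, so $P(|x_1|\ge r/2)\le2e^{-r^2/8}$. By Cauchy--Schwarz, $\E[\mathbf 1_\cE\Psi(x)]\lesssim e^{-r^2/16}$.

In the second case, this applies to $x=X'_t$. In the first case, it applies to a sample $x$ from $\pi_0\propto e^{-\beta H_0}dx$, and $X'_t$ has law $\pi'\le e^{r^2/50}\pi_0$. Since $\frac1{16}-\frac1{50}>\frac1{25}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}(2) and (3)]
We may assume $\lambda_0\ge1$. Let $r=c_1\sqrt{\Lambda_N}$ for a small constant $c_1\le1/100$. Then $r\to\infty$, $r\le c_1\sqrt N$ and $\theta_Nr^{k-2}=c_1^{k-2}$. Put $T=e^{r^2/200}$.

For (2), let $W(u)=\beta\theta_N\phi(u)\chi_0(u/r)$, where $\chi_0$ is smooth, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. For small $c_1$, this satisfies the hypotheses of Lemma~\ref{lem:well}. The processes $X$ and $X'$ have the same law until $|x_1|$ reaches $r$. By the lemma and Markov's inequality, with probability tending to $1$ we have $\int Q_x(\tau>T)\,d\pi'(x)\ge\frac12$. Then $E_x\tau\ge T/2$ for some $x$.

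For (3), let $\beta_0=1/(2K_1)$. If $\beta\le\beta_0$, then $DF\preceq-\frac12I$ on $\cE$. Take $c_1$ small enough that $|f|\le r/10$ on $[-r,r]$, and that \eqref{eq:radial} with $a=1/100$ tends to $0$ for our $T$. By \eqref{eq:time}, \eqref{eq:radial} and Lemma~\ref{lem:well} at level $r/2$, the following hold with probability tending to $1$: the event $\cE$ occurs, both $Z$ and $\hat Z$ satisfy the radial constraint in $\cD$ up to time $T$, and $|y(\hat Z)|\le r/2$ up to time $T$.

On this event, as long as $t\le T$ and $|Y^N|\le r$, the difference $\delta=Z-\hat Z$ satisfies
\[
\frac12\frac d{dt}|\delta|^2\le-\frac12|\delta|^2+0.11\,r|\delta| .
\]
So $|\delta|\le0.22\,r$. By \eqref{eq:geom}, $|Y^N|\le r/2+1.1|\delta|<r$. Hence $|Y^N|$ does not reach $r$ before time $T$, and \eqref{eq:time} gives $\tau\ge T/2$.
\end{proof}

\end{document}
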